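\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}

\newcommand{\sref}[1]{\S~\ref{sec:#1}}
\newcommand{\fref}[1]{Figure~\ref{fig:#1}}
\newenvironment{code}{\begin{list}{}{\setlength{\itemsep}{0pt}\setlength{\parsep}{1pt}}}{\end{list}}
\newcommand{\kw}[1]{{\tt #1}}
\newcommand{\s}{\hspace*{3ex}}
\newcommand{\cN}{\mathcal N}
\newcommand{\E}{\operatorname{E}}
\newcommand{\R}{\mathbb R}
\newcommand{\flux}{\operatorname{flux}}

\begin{document}
\title{How Many Trajectories\\ Does an Impatient Observer Need?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An observer watches $k$ independent trajectories of an unknown Markov chain on $N$ states, and wants a sample from its stationary distribution that remains valid if the experiment is abandoned at a deadline. Crank and Fill showed that an exact sample of this kind can be had if and only if $k\geq N$. We show that allowing an error does not help. With $N-1$ trajectories the worst-case error in total variation is at least $1/2$, with $k$ trajectories it is at least $1-\max\{8/N,\,4\cdot 2^{-N/(8k)}\}$, and with $o(N/\log N)$ trajectories no sampler is asymptotically better than guessing a state uniformly at random. Knowing which transitions are possible can help. For chains that move along the edges of a known directed graph, or stay put, we determine the number of trajectories needed for an exact sample; it is $2$ for a tree and $N$ for a cycle. We give a sampler that uses exactly this many trajectories, and whose expected running time is at most a constant times $N$ times the maximum hitting time.
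\end{abstract}

\section{Introduction}

A sampler that decides for itself when to stop can be perfectly accurate and still mislead a user who does not always wait for it. If the running time is correlated with the output, then the answers that arrive before a deadline are a biased selection. \cite{fill} drew attention to this problem, and a sampler whose output is independent of its running time is called ``interruptible.'' For a Markov chain that can only be watched, and whose transition probabilities are unknown, \cite{crank-fill} found that interruptibility is expensive. One trajectory is enough for an exact sample from the stationary distribution $\pi$, but an interruptible exact sample requires as many independent trajectories as the chain has states.

Their proof shows that a certain identity between polynomials cannot hold, so it says nothing about a sampler that is off by one percent. It also uses chains in which every transition is possible. This leaves open whether the cost is real, or whether it disappears once the user tolerates a small bias or knows something about the chain. We are not aware of earlier work on either question, and we answer both here.

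We measure accuracy by the {\it overlap\/} $\sum_v\min\{\mu(v),\pi(v)\}$ between $\pi$ and the distribution $\mu$ of the output, which is one minus their total variation distance. For a strongly connected directed graph $H$ on the $N$ states, let $\kappa(v)$ be the number of sink components of $H-v$, that is, strongly connected components of $H-v$ that no edge of $H-v$ leaves, and put
$$k(H)=N-\sum_v\bigl(\kappa(v)-1\bigr).$$

\medskip
\noindent{{\bf Main Result:\ }\it
Consider samplers that watch $k$ independent trajectories, started at any given states, of an unknown Markov chain on $N\geq2$ states.
\begin{enumerate}
\item Take any sampler and any deadline by which it is able to stop, and let $\mu$ be the distribution of its output given that it meets the deadline. The infimum of the overlap of $\mu$ and $\pi$, over chains with positive transition probabilities, is at most $1/M$, where we may take
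\begin{enumerate}
\item $M=\lceil N/k\rceil$, or
\item $M=\min\{N/8,\ 2^{N/(8k)}/4\}$, or
\item $M=(1-o(1))N$, if $N\to\infty$ and $k=o(N/\log N)$.
\end{enumerate}
\item For the irreducible chains that at each step either stay put or follow an edge of $H$, there is an interruptible exact sampler if and only if $k\geq k(H)$. In that case there is one with expected running time at most $512Nh$, where $h$ is the (unknown) maximum expected hitting time of the chain.
\end{enumerate}
}

By 1(a), the number of trajectories needed to keep the bias below any fixed level less than $1/2$ is $N$, the same as for no bias at all. By 1(b), keeping the bias below any fixed level less than $1$ takes a number proportional to $N$ when $N$ is large. A sampler that ignores the chain and names a uniformly random state always has overlap at least $1/N$. By 1(a) a single trajectory cannot improve on this, and by 1(c) even $o(N/\log N)$ trajectories improve on it by at most a factor of $1+o(1)$.

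These are worst-case statements. The chains that prove them move slowly, and on them the sampler seldom meets the deadline. The point is that when it does meet the deadline, its answer can be worthless.

In part 2, the complete graph has $k(H)=N$, which is the theorem of Crank and Fill. A directed cycle also has $k(H)=N$, so sparsity alone does not help. If $H$ is a connected undirected graph with $b$ blocks, with each edge usable in both directions, then $\kappa(v)$ is the number of blocks containing $v$, and $k(H)=N-b+1$. In particular two trajectories suffice for every birth-and-death chain. Crank and Fill did not analyze the running time of their sampler. It waits for all $N$ trajectories to be at the same state at the same moment, which in general takes time exponential in $N$.

We review earlier work and set up notation in \sref{background}. Part 1 of the main result is proved in \sref{approximate}. The lower bound in part 2 is proved in \sref{exact}, the matching sampler is described in \sref{sampler}, and its running time is bounded in \sref{performance}.

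\section{Background on interruptible sampling}
\label{sec:background}

\cite*{agt} showed that one can sample exactly from the stationary distribution of an unknown chain if the number of states is known. \cite{aldous} gave an efficient approximate method and \cite{lovasz-winkler} an efficient exact one. \cite{propp-wilson} gave faster exact methods. They distinguished the ``active'' setting, in which the user may restart the chain at any state, from the ``passive'' setting considered here. Their active method, called cycle popping, is interruptible, and it is the basis of the sampler in \sref{sampler}.

We use the model of \cite{crank-fill}. The state space $V$ is known and the transition matrix $P$ is not. By time $t$ the sampler has seen the first $t$ steps of each of the $k$ trajectories. It may use its own coins, and at some time $\tau$ it outputs a state $Y$, which need not be the current state of any trajectory. It is {\it interruptible and exact\/} for a class of chains if, for each chain in the class, $\Pr[\tau<\infty]>0$ and
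$$\Pr[\tau\leq t,\ Y=v]=\pi(v)\Pr[\tau\leq t]\qquad\text{for all $t$ and $v$.}$$
Our lower bounds hold for each fixed choice of starting states, even if the sampler is designed for that choice. Our sampler works for all starting states and stops with probability $1$.

Let $E$ be the set of edges of $H$, which has no loops; in part 1, $E$ consists of all ordered pairs of distinct states. Write $x_e$ for the transition probability along $e\in E$. These numbers determine the probabilities of staying put. For an integer vector $n$ indexed by $E$ we write $x^n=\prod_e x_e^{n(e)}$.

An {\it arborescence\/} is a spanning tree of $H$ whose edges are all directed towards a root. We identify it with its indicator vector. The Markov chain tree theorem (see \cite{anantharam-tsoucas}) says that for an irreducible chain
\begin{equation}\label{eq:tree}
\pi(v)=\frac{w_v}{\sum_u w_u},\qquad\text{where}\qquad w_v=\sum_{T\text{ rooted at }v}x^T .
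\end{equation}

Both of our lower bounds start from two observations that were used by Crank and Fill. Fix a sampler, the starting states, and a deadline $t$. The first observation is that $F_v=\Pr[\tau\leq t,\ Y=v]$ is a polynomial in $x$. Define the {\it jump count\/} $n$ of a history up to time $t$ by letting $n(e)$ be the total number of times that the $k$ trajectories cross $e$. The probability of the history is $x^n$ times a product of holding probabilities, each of which equals $1$ at $x=0$. Let $c_v(n)$ be the sum, over histories with jump count $n$, of the conditional probability that the sampler outputs $v$ by time $t$. Let $\cN$ be the finite set of those $n$ for which some $c_v(n)$ is positive. Then
\begin{equation}\label{eq:poly}
F_v(x)=\sum_{n\in\cN}x^n f_{n,v}(x),
\end{equation}
where $f_{n,v}$ is a polynomial with $f_{n,v}(0)=c_v(n)$, and $f_{n,v}$ is identically zero if $c_v(n)=0$. The sampler is able to stop by time $t$ precisely when $\cN$ is nonempty.

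The second observation is that trajectories are conserved. For $A\subseteq V$ and $y\in\R^E$, let $\flux_A(y)$ be the sum of $y$ over the edges entering $A$ minus its sum over the edges leaving $A$. If $\sigma(A)$ trajectories start in $A$, then in any history with jump count $n$, the number that end in $A$ is
\begin{equation}\label{eq:ends}
K_n(A)=\sigma(A)+\flux_A(n).
\end{equation}
Thus for $n\in\cN$, the set function $K_n$ is a nonnegative measure on $V$ of total mass $k$.

\section{Approximate sampling from few trajectories}
\label{sec:approximate}

In this section we prove part 1 of the main result. We construct a family of slow chains in which a slight change of parameters moves nearly all of $\pi$ from one state to another, and show that for many of these changes the sampler's output does not respond.

\subsection*{Slow chains}

Give each edge a positive {\it cost\/} $\theta(e)$, and let $x_e=\varepsilon^{\theta(e)}$, in the manner of \citet[Chapter 6]{freidlin-wentzell}. For small $\varepsilon$ this defines a chain with positive transition probabilities. Let $\varepsilon\to0$. If there is a unique cheapest arborescence, then by \eqref{eq:tree}, $\pi$ converges to the point mass at its root. If $n^*$ is the unique minimizer of $\theta\cdot n$ over $\cN$, then by \eqref{eq:poly}, $\mu$ converges to the distribution
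$$\mu^*(v)=c_v(n^*)\Big/\sum_u c_u(n^*).$$

It therefore suffices to find one $n^*\in\cN$ and at least $M$ states $v$ with the following property.
\begin{itemize}
\item[($*$)] There are costs for which $n^*$ is the unique cheapest member of $\cN$, and the unique cheapest arborescence is rooted at $v$.
\end{itemize}
Indeed one of these states has $\mu^*(v)\leq1/M$, and with the costs belonging to that state the overlap of $\mu$ and $\pi$ converges to $\mu^*(v)$.

\subsection*{The scaffold}

Let $r\geq0$, $s\geq1$ and $W\geq k$ be integers such that $2^r$ divides $W$ and $N>(r+s)W$. We arrange some of the states into a tree, the {\it scaffold}, which grows out of a base state $o$. The base is the only {\it junction\/} of level $0$. For $i=1,\dots,r$, attach to each junction of level $i-1$ two paths, each having $W/2^i$ new states, and call the far ends of these paths the junctions of level $i$. Finally attach to each junction of level $r$ a total of $s$ paths, each having $W/2^r$ new states, and call their far ends the {\it tips}. This uses $1+(r+s)W\leq N$ states. There are $s2^r$ tips, all at depth $W$.

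A {\it limb\/} consists of one of the attached paths together with everything that grows from it. If a limb is attached at a junction of level $i$, then the path from $o$ to any tip in the limb has exactly $W/2^i$ states in the limb. For a junction $z\neq o$, let $A(z)$ be the limb whose first path ends at $z$, and let $A(o)=V$. When $z$ has level $i$, the set $A(z)$ contains a fraction $2^{-i}$ of the tips. Any two of these sets are nested or disjoint.

We define preliminary costs $\theta_0$ as follows. Each {\it forward\/} edge, from a state of the scaffold to one of its children, costs $2$. Each {\it return\/} edge, from a state $v\neq o$ to $o$, costs $W+1$ if $v$ is a tip and $1$ otherwise. Every other edge costs $N(W+1)$.

For $v$ in the scaffold, let $T_v$ be the arborescence that consists of the forward path from $o$ to $v$ and the return edges of all states off that path. If $v$ is at depth $j$ and is not a tip, then $T_v$ costs $2j-j=j$ more than $T_o$. If $v$ is a tip, then the difference is $2W-(W-1)-(W+1)=0$. An arborescence that uses an edge of cost $N(W+1)$ is more expensive than $T_o$. One that uses only forward and return edges must contain the forward path from $o$ to its root $v$, and costs one more than $T_v$ for each additional forward edge. So the cheapest arborescences are exactly $T_o$ and the $T_v$ for tips $v$.

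For a tip $v$, put $\Delta_v=T_v-T_o$, and let $e_v$ be the forward edge into $v$. We need two facts about these vectors. First, $\Delta_v(e_v)=1$, while $\Delta_u(e_v)=0$ for the other tips $u$. Second, if the limb $A$ is attached at a junction of level $i$, then
\begin{equation}\label{eq:limb}
\flux_A(\Delta_v)=\begin{cases}W/2^i+1&\text{if }v\in A,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
This is because for $v\in A$, passing from $T_o$ to $T_v$ adds one edge entering $A$ and removes $W/2^i$ edges leaving it, while for $v\notin A$ the path from $o$ to $v$ does not meet $A$.

\subsection*{Hidden tips}

The vector $\theta_0$ lies in the subspace orthogonal to all the $\Delta_v$. Choose $\theta_1$ in this subspace, close enough to $\theta_0$ that it is positive and has the same cheapest arborescences, and such that it is not orthogonal to any of the finitely many differences $n-n'$ ($n,n'\in\cN$) that lie outside the span of the $\Delta_v$. Let $\cN_1$ be the set of minimizers of $\theta_1\cdot n$ over $\cN$. Choose $\eta\in\R^E$ so that $\eta\cdot n$ has a unique minimizer $n^*$ over $\cN_1$, and write $K=K_{n^*}$.

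Consider any $n\in\cN_1$. By the choice of $\theta_1$ we have $n-n^*=\sum_v\lambda_v\Delta_v$, the sum being over tips, and the coefficients $\lambda_v=n(e_v)-n^*(e_v)$ are integers. By \eqref{eq:ends} and \eqref{eq:limb}, each limb $A$ attached at level $i$ satisfies
\begin{equation}\label{eq:divisible}
K_n(A)-K(A)=(W/2^i+1)\sum_{v\in A}\lambda_v .
\end{equation}

Call a junction $z$ of level $i$ {\it crowded\/} if $K(A(z))>W/2^i$. The base is not crowded, since $k\leq W$. Call a tip {\it hidden\/} if no junction on the path from $o$ to it is crowded. We claim that $\lambda_v=0$ for each hidden tip $v$.

To see this, let $o=z_0,z_1,\dots,z_r$ be the junctions on the path to $v$, let $A_i=A(z_i)$, and let $A_{r+1}$ be the limb attached at $z_r$ whose only tip is $v$. We have $K_n(A_0)=K(A_0)=k$. Suppose that $K_n(A_i)=K(A_i)$ for some $i\leq r$. Since $A_{i+1}\subseteq A_i$ and $z_i$ is not crowded, both $K_n(A_{i+1})$ and $K(A_{i+1})$ lie between $0$ and $W/2^i$. By \eqref{eq:divisible} their difference is a multiple of $W/2^i+1$, so they are equal. By induction $K_n(A_{r+1})=K(A_{r+1})$, and \eqref{eq:divisible} now gives $\lambda_v=0$.

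The first step of this induction applies to every limb attached at $o$, so we also have $\sum_v\lambda_v=0$. Each $\Delta_v$ contains exactly one forward edge out of $o$. We conclude that all members of $\cN_1$ cross the forward edges out of $o$ the same total number of times, and that for each hidden tip $v$ they cross $e_v$ the same number of times.

We can now verify ($*$) for the base and for each hidden tip. Let $C$ be a large number. For a hidden tip $v$, obtain $\eta_v$ from $\eta$ by subtracting $C$ on the edge $e_v$. Obtain $\eta_o$ from $\eta$ by adding $C$ on each forward edge out of $o$. In either case we have added a constant to $\eta\cdot n$ on $\cN_1$, so $n^*$ remains the unique minimizer there. But among the cheapest arborescences for $\theta_1$, the unique minimizer of $\eta_v\cdot T$ is $T_v$, once $C$ is large enough. So for small $\delta>0$, the costs $\theta_1+\delta\eta_v$ satisfy ($*$).

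It remains to count the hidden tips. If $r=0$, then every tip is hidden. In general, the tips that are not hidden are covered by the maximal sets $A(z)$ with $z$ crowded, and these sets are disjoint. One of level $i$ contains a fraction $2^{-i}<K(A(z))/W$ of the tips, so together they contain a fraction at most $k/W$. Hence we may take
\begin{equation}\label{eq:M}
M=s+1\quad\text{if }r=0,\qquad\text{and}\qquad M=(1-k/W)\,s\,2^r\quad\text{if }W>k.
\end{equation}

\subsection*{Choice of parameters}

Bound (a) is vacuous when $k\geq N$. When $k<N$, take $r=0$, $W=k$ and $s=\lfloor(N-1)/k\rfloor$. Then $s+1=\lceil N/k\rceil$.

For (b), let $W$ be the power of $2$ with $2k\leq W<4k$, and let $L=\lfloor(N-1)/W\rfloor$, so that $(L+1)W\geq N$. If $L=0$ the bound is vacuous. Otherwise we may use any $r<L$ with $r\leq\log_2W$, together with $s=L-r$, and \eqref{eq:M} is at least $s2^{r-1}$. If $L\geq2\log_2W$, take $r=\log_2W$, which gives at least $LW/4\geq N/8$. If $L<2\log_2W$, take $r=\lfloor L/2\rfloor\geq(L+1)/2-1\geq N/(8k)-1$, which gives at least $2^{N/(8k)}/4$.

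For (c), choose a power of two $W$ with $k=o(W)$ and $W=o(N/\log N)$. With $L$ as before, take $r=\log_2W$ and $s=L-r$. Then $r=o(L)$, and \eqref{eq:M} equals $(W-k)(L-r)=(1-o(1))N$. This completes the proof of part 1.

{\it Remark:\/} When $k=N-1$, the scaffold used for (a) is a single path. Up to transitions of negligible probability, the chain is the familiar ``winning streak,'' which either waits, advances one step, or falls back to the start.

\section{Exact sampling on a known graph}
\label{sec:exact}

We turn to part 2. Put $g(v)=\kappa(v)-1$, so that $k(H)=N-\sum_v g(v)$. For an arborescence $T$, let $d_T(v)$ be the number of edges of $T$ into $v$, plus $1$ if $v$ is the root. Then
$$\sum_v d_T(v)=N\qquad\text{and}\qquad\flux_{\{v\}}(T)=d_T(v)-1 .$$
The numbers $g(v)$ enter the problem through the following fact.

\medskip
\noindent{{\bf Degree Lemma:\ }\it
For each state $v$, the minimum of $d_T(v)$ over all arborescences $T$ of $H$ is $g(v)$. If $v$ is the root of $T$, then $d_T(v)\geq g(v)+2$.}
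\medskip

To prove the lemma, note that every edge of $H$ that leaves a sink component of $H-v$ goes to $v$. So each sink component that does not contain the root of $T$ sends an edge of $T$ to $v$. This gives $d_T(v)\geq\kappa(v)-1$, and it gives $d_T(v)\geq\kappa(v)+1$ when $v$ is the root.

For equality, let $C_1,\dots,C_{\kappa(v)}$ be the sink components. Take a shortest path $v,y_1,\dots,y_\ell$ from $v$ to $C_1$. It does not enter another $C_j$, since it could only get out again by returning to $v$. For each $j\geq2$, strong connectivity provides an edge from some $a_j\in C_j$ to $v$. Every state other than $v$ can reach the set of $y_i$'s and $a_j$'s within $H-v$. Give each remaining state the first edge of a shortest path in $H-v$ to that set. All these edges together form an arborescence rooted at $y_\ell$ with exactly $\kappa(v)-1$ edges into $v$. This proves the lemma.

Now suppose that a sampler with $k$ trajectories is interruptible and exact. Choose $t$ so that $F=\sum_vF_v$ is not the zero polynomial, and let $w=\sum_vw_v$. By \eqref{eq:tree} we have $F_vw=Fw_v$ on an open set of $x$, and hence as polynomials. Write $F/w$ in lowest terms. Its denominator divides every $w_v$. But $w_v$ is nonzero and involves none of the edges leaving $v$, so the denominator involves no edges at all, and is a constant. Thus there is a nonzero polynomial $q$ with
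$$F_v=q\,w_v\qquad\text{for all }v.$$

Let $q_0$ be the homogeneous part of $q$ of lowest degree. Since $w_v$ is homogeneous, $q_0w_v$ is the homogeneous part of $F_v$ of lowest degree. By \eqref{eq:poly}, each of its monomials $x^n$ has $n\in\cN$, and so by \eqref{eq:ends} satisfies $\sigma(\{u\})+\flux_{\{u\}}(n)\geq0$ for every state $u$.

For a nonzero polynomial $f$, let $m_u(f)$ be the least value of $\flux_{\{u\}}(n)$ over the monomials $x^n$ of $f$. This is the lowest degree for a grading of the polynomial ring, so $m_u(ff')=m_u(f)+m_u(f')$. By the degree lemma, for each $u$ there is a $v$ with $m_u(w_v)=g(u)-1$. Therefore
$$\sigma(\{u\})+m_u(q_0)+g(u)-1\geq0\qquad\text{for every }u.$$
Fix any one monomial $x^n$ of $q_0$. Then $\sum_um_u(q_0)\leq\sum_u\flux_{\{u\}}(n)=0$. Summing the displayed inequality over $u$ gives $k+\sum_ug(u)-N\geq0$, which says that $k\geq k(H)$.

{\it Remark:\/} The argument used exactness only on a nonempty open set of $x$. So $k(H)$ trajectories are needed even by an observer who has been told every transition probability to a hundred decimal places.

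\section{A sampler that uses $k(H)$ trajectories}
\label{sec:sampler}

We first recall the loop-erased walk algorithm of \cite{wilson}, with a killing probability $\varepsilon$ as in \cite{propp-wilson}. Number the states $v_1,\dots,v_N$, and start with an empty forest. For each $v_i$ in turn that is not yet in the forest, run the chain from $v_i$, killing it with probability $\varepsilon$ before each step, until it is killed or enters the forest. Erase the loops of this walk in the order in which they were made (a step that stays put is a loop), and add the remaining path to the forest. If the walk was killed, its last state becomes a root. Let $\Phi$ be the final forest and let $S$ be the total number of steps.

We need the joint distribution of $\Phi$ and $S$. It is known \citep{wilson,marchal}, and we include the short calculation by Cramer's rule (see also \cite*{krs}). For $0<z\leq1$ let $Q=z(1-\varepsilon)P$, and let $Q_D$ be its restriction to a set $D$ of states. Suppose that $D$ is the set of states outside the current forest. A walk whose loop erasure is $y_0,y_1,\dots$ splits uniquely into a closed walk at $y_0$ within $D$, a step to $y_1$, a closed walk at $y_1$ within $D\setminus\{y_0\}$, and so on. The closed walks at $y$ within $D$ have total $Q$-weight
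$$(I-Q_D)^{-1}(y,y)=\det(I-Q_{D\setminus\{y\}})/\det(I-Q_D).$$
Each state contributes one such factor when it joins the forest, and the product telescopes. So for a spanning forest $T$ with $\ell$ roots,
\begin{equation}\label{eq:wilson}
\E\bigl[z^S;\ \Phi=T\bigr]=\frac{\varepsilon^\ell\,(z(1-\varepsilon))^{N-\ell}\,x^T}{\det(I-Q)} .
\end{equation}
By \eqref{eq:tree}, conditional on $\Phi$ being a single tree, its root has distribution $\pi$ and is independent of $S$.

A passive observer cannot start a walk at $v_i$, but can wait for a trajectory to get there. The difficulty is that the waiting time depends on where the trajectory was left by the previous walk, and hence on the tree. We get around this by arranging that the {\it same collection of waits is performed whatever tree is produced}. The degree lemma is what makes this possible with few trajectories. It guarantees that $g(u)$ trajectories will be left at $u$, so we can plan in advance to collect that many from $u$ and use them again.

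The sampler is given in \fref{sampler}. We may assume that $k=k(H)$, since extra trajectories can be ignored. Time is cut into windows. The sampler records a window of each trajectory, and places a {\it cursor\/} at the start of each recording. A {\it read\/} moves one cursor forward one step. The state $o=v_1$ serves as a depot from which cursors are sent out.

\begin{figure}[htbp]
\begin{code}
\item InterruptibleSample ()
\item\s \kw{for} $j:=1,2,3,\dots$
\item\s\s record the next $B_j=8N2^j$ steps of each trajectory
\item\s\s run Attempt($2^{-j}$), which fails if it needs more than $B_j$ reads in all
\item\s\s \kw{if} it did not fail, \kw{output} its answer and stop
\item
\item Attempt ($\varepsilon$)
\item\s Forest $:=\emptyset$; \ Skipped $:=\emptyset$; \ Returned$[u]:=0$ for all $u$
\item\s \kw{for} each cursor $c$: \ Advance($c,o$)
\item\s \kw{for} $v:=v_1,\dots,v_N$
\item\s\s \kw{if} $v$ is in Forest, add $v$ to Skipped
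\item\s\s \kw{else}
\item\s\s\s $c:=$ Dispatch($v$)
\item\s\s\s read a walk from $c$, with killing, until it is killed or enters Forest
\item\s\s\s \kw{if} it was killed and $v\neq o$, \kw{fail}
\item\s\s\s \kw{if} it was killed, Root $:=$ its last state
\item\s\s\s add its loop erasure to Forest
\item\s\s\s Release($c$)
\item\s \kw{for} $v$ in Skipped, leaving Root for last: \ Release(Dispatch($v$))
\item\s \kw{return} Root
\item
\item Dispatch ($v$)
\item\s \kw{if} no cursor is at $o$, \kw{fail}
\item\s $c:=$ a cursor at $o$; \ Advance($c,v$); \ \kw{return} $c$
\item
\item Release ($c$)
\item\s $u:=$ the state at $c$
\item\s \kw{if} $u\neq o$ and Returned$[u]<g(u)$
\item\s\s Advance($c,o$); \ Returned$[u]:=$ Returned$[u]+1$
\end{code}
\caption{The interruptible sampler. Advance($c,v$) reads from cursor $c$ until it is at state $v$, and reads nothing if it is there already. The dispatches to skipped states have no effect on the answer. They are there to make the number of reads independent of the tree. The answer is announced at the end of the window.}
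\label{fig:sampler}
\end{figure}

To analyze one attempt, condition on everything that happened before its window. Consider the following independent objects:
\begin{enumerate}
\item a complete run of the loop-erased walk algorithm, giving $\Phi$ and $S$;
\item for each cursor, a walk from its initial state until it hits $o$;
\item for each $v\neq o$, one walk from $o$ until it hits $v$, and $g(v)$ walks from $v$ until they hit $o$.
\end{enumerate}
Let $R$ be the total length of the walks in items 2 and 3. Whenever the attempt resumes reading from a cursor, the strong Markov property says that it sees a fresh copy of the chain started at the cursor's state. So we may suppose that the walks it reads are supplied by these objects. If $\Phi$ has more than one root, then the attempt fails, either when a second walk is killed or earlier.

Suppose instead that $\Phi$ is an arborescence $T$ with root $\rho$. We claim that, apart from the limit on reads, the attempt runs to the end and uses each of the walks above exactly once. Imagine for the moment that there is an unlimited supply of cursors at $o$. Each state receives one dispatch, and each dispatch is followed by one release. The releases at a state $u$ are of three kinds:
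\begin{itemize}
\item one after the first walk, if $u=\rho$;
\item one for each later walk that stops at $u$;
\item one more if $u$ is skipped, which happens exactly when $u$ is not the first state of the path that added it to the forest.
\end{itemize}
The releases of the last two kinds correspond to the edges of $T$ into $u$, so there are $d_T(u)$ releases at $u$ in all. By the degree lemma $d_T(u)\geq g(u)$. So from each $u\neq o$ exactly $g(u)$ cursors go back to $o$, and the other $d_T(u)-g(u)$ are stranded at $u$.

Now $\sum_u(d_T(u)-g(u))=k(H)=k$, and every term is nonnegative. If $\rho=o$, then the term for $o$ is positive, so fewer than $k$ cursors are ever stranded. If $\rho\neq o$, then $\rho$ is skipped and receives the last dispatch. Since $d_T(\rho)>g(\rho)$, that dispatch strands a cursor, so at most $k-1$ were stranded before it. In either case, fewer than $k$ cursors are stranded at the moment of any dispatch, and the others are at $o$. Thus $k$ cursors suffice, and the claim is proved.

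It follows that attempt $j$ succeeds if and only if $\Phi$ is a single tree and $R+S\leq B_j$, and then its answer is the root. Since $R$ is independent of $(\Phi,S)$, equation \eqref{eq:wilson} shows that the answer, given success, has distribution $\pi$. This holds whatever happened before the window, and $\tau$ is determined by the index of the first successful attempt. Hence $\Pr[\tau=t,\ Y=v]=\pi(v)\Pr[\tau=t]$ for all $t$ and $v$. We check in the next section that $\tau$ is finite.

{\it Remark:\/} If the sampler outputs the whole forest in place of its root, then it produces, interruptibly, an arborescence $T$ with probability proportional to $x^T$. By \eqref{eq:tree} and \sref{exact}, the number of trajectories is optimal for this task as well.

\section{Performance of the sampler}
\label{sec:performance}

\subsection*{Expected running time}

Let $\xi_v$ be the hitting time of $v$, and let $h=\max_{u,v}\E_u[\xi_v]\geq1$. Items 2 and 3 above contain at most $k+(N-1)+(N-k)$ walks, so $\E[R]\leq2Nh$.

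Next we bound the number $\ell$ of roots of $\Phi$. Let $G=\varepsilon(I-(1-\varepsilon)P)^{-1}$, so that $G(u,v)$ is the probability that a walk from $u$ is killed at $v$. By \eqref{eq:wilson} the distribution of $\Phi$ does not depend on the numbering of the states. Numbering $v$ first, we see that $v$ is a root with probability $G(v,v)$. We have $\pi G=\pi$, and
$$G(u,v)=\E_u\bigl[(1-\varepsilon)^{\xi_v}\bigr]\,G(v,v)\geq(1-\varepsilon h)\,G(v,v).$$
So $\pi(v)\geq(1-\varepsilon h)G(v,v)$. When $\varepsilon\leq1/(8h)$, summing over $v$ gives $\E[\ell]\leq8/7$, and so $\Pr[\ell\geq2]\leq1/7$.

The algorithm tosses $S+\ell$ killing coins, of which $\ell$ come up ``kill.'' By Wald's identity $\E[S]\leq\E[\ell]/\varepsilon$. For $\varepsilon=2^{-j}\leq1/(8h)$ we get
$$\E[R+S]\leq\frac{N}{4\varepsilon}+\frac{8}{7\varepsilon}\leq\frac N\varepsilon=\frac{B_j}{8}.$$
By Markov's inequality, attempt $j$ then fails with probability at most $1/7+1/8<1/3$, whatever happened earlier.

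Let $J$ be the least integer with $2^J\geq8h$, so that $2^J<16h$. Then
$$\E[\tau]\leq\sum_{j\leq J}B_j+\sum_{i\geq1}3^{-i}B_{J+i}\leq4B_J\leq512Nh .$$
This completes the proof of the main result.

\subsection*{Memory}

The trajectories cannot be paused, so the sampler stores the current window of each of them. The model permits this, and our lower bounds place no restriction on memory. If the trajectories come from $k$ simulators that can be stepped individually, though not reset, then no recording is needed. An attempt can step the simulators as it reads, and keeps only the forest and $O(N)$ counters.

\section{Summary and open problems}
\label{sec:open}

For an arbitrary chain, $N$ trajectories are needed for an interruptible sample even if a bias of nearly $1/2$ is acceptable, and $o(N/\log N)$ trajectories are in the worst case asymptotically no better than none. When the graph of possible moves is known and the chain may hold at any state, the number needed for an exact sample is $k(H)$, and that many suffice for a sampler whose expected time is $O(Nh)$.

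We have not proved that the bound in 1(b) is sharp. In particular we do not know whether $N/2$ trajectories can guarantee an overlap that is bounded below independently of $N$. We also leave open the number of trajectories needed when the chain is known never to hold at certain states. Our sampler still works there, but the lower bound of \sref{exact} expands about the identity matrix and no longer applies.

\begin{thebibliography}{99}

\bibitem[Aldous(1995)]{aldous}
D.~Aldous.
On simulating a Markov chain stationary distribution when transition probabilities are unknown.
In {\it Discrete Probability and Algorithms}, IMA Volumes in Mathematics and its Applications 72, pages 1--9. Springer, 1995.

\bibitem[Anantharam and Tsoucas(1989)]{anantharam-tsoucas}
V.~Anantharam and P.~Tsoucas.
A proof of the Markov chain tree theorem.
{\it Statistics and Probability Letters}, 8:189--192, 1989.

\bibitem[Asmussen et~al.(1992)Asmussen, Glynn, and Thorisson]{agt}
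S.~Asmussen, P.~W. Glynn, and H.~Thorisson.
Stationarity detection in the initial transient problem.
{\it ACM Transactions on Modeling and Computer Simulation}, 2:130--157, 1992.

\bibitem[Crank and Fill(2002)]{crank-fill}
K.~Crank and J.~A. Fill.
Interruptible exact sampling in the passive case.
{\it Methodology and Computing in Applied Probability}, 4:359--376, 2002. arXiv:math/0202136.

\bibitem[Fill(1998)]{fill}
J.~A. Fill.
An interruptible algorithm for perfect sampling via Markov chains.
{\it Annals of Applied Probability}, 8:131--162, 1998.

\bibitem[Freidlin and Wentzell(1984)]{freidlin-wentzell}
M.~I. Freidlin and A.~D. Wentzell.
{\it Random Perturbations of Dynamical Systems}. Springer, 1984.

\bibitem[Kozdron et~al.(2013)Kozdron, Richards, and Stroock]{krs}
M.~J. Kozdron, L.~M. Richards, and D.~W. Stroock.
Determinants, their applications to Markov processes, and a random walk proof of Kirchhoff's matrix tree theorem.
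arXiv:1306.2059, 2013.

\bibitem[Lov\'asz and Winkler(1995)]{lovasz-winkler}
L.~Lov\'asz and P.~Winkler.
Exact mixing in an unknown Markov chain.
{\it Electronic Journal of Combinatorics}, 2:R15, 1995.

\bibitem[Marchal(2000)]{marchal}
P.~Marchal.
Loop-erased random walks, spanning trees and Hamiltonian cycles.
{\it Electronic Communications in Probability}, 5:39--50, 2000.

\bibitem[Propp and Wilson(1998)]{propp-wilson}
J.~G. Propp and D.~B. Wilson.
How to get a perfectly random sample from a generic Markov chain and generate a random spanning tree of a directed graph.
{\it Journal of Algorithms}, 27:170--217, 1998.

\bibitem[Wilson(1996)]{wilson}
D.~B. Wilson.
Generating random spanning trees more quickly than the cover time.
In {\it Proceedings of the 28th ACM Symposium on Theory of Computing}, pages 296--303, 1996.

\end{thebibliography}

\end{document}
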